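\documentclass[11pt]{amsart}
\usepackage{amsthm,amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\setlist[enumerate]{label=(\alph*),leftmargin=2.2em}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bE}{\mathbb E}
\newcommand{\cV}{\mathcal V}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sur}{Sur}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\dlim}{\lim_{g\to\infty}\lim_{q\to\infty}}

\title[Class groups of monogenic function fields]{Class groups of random monogenic function fields and their $2$-class towers}
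\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bhargava, Hanke and Shankar discovered that monogenicity doubles the average number of nontrivial $2$-torsion ideal classes of a cubic field. We determine the distribution behind this anomaly over $\F_q(t)$, in every degree $n\ge3$, as first $q$ and then the genus tend to infinity. For every finite group $G$, the $G$-moment of the unramified Galois group of a monogenic field of unit rank $u$ is $|\Hom(G,\Z/2\Z)|\,|H_2(G,\Z)[q-1]|\,|G|^{-u}$. We deduce explicit limiting laws for the $2$-class group and the $2$-class tower group. For $q\equiv3\pmod4$, the former is Malle's distribution reweighted by the size of the $2$-torsion. In the same limit, a smooth plane curve has odd class number with probability $0.2097\ldots$ in odd degree and $0.4194\ldots$ in even degree.
\end{abstract}

\maketitle

\section{Introduction}\label{Sec1}

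Let $q$ be an odd prime power and $K$ a finite separable extension of $\F_q(t)$. Write $\mathcal O_K$ for the integral closure of $\F_q[t]$ in $K$, $\Cl(K)$ for the ideal class group of $\mathcal O_K$, and $u$ for its unit rank. The field $K$ is \emph{monogenic} if one element generates $\mathcal O_K$ as an $\F_q[t]$-algebra. Let $\Pi_K$ be the Galois group of the maximal unramified extension of $K$ in which all places above $\infty$ split completely. Its abelianization is $\Cl(K)$, and its maximal pro-$2$ quotient is the \emph{$2$-class tower group} of $K$. The same terms apply to number fields, with $\Z$ in place of $\F_q[t]$.

\subsection{Monogenicity and class group heuristics}

The heuristics of Cohen, Lenstra and Martinet \cite{CL84,CM90}, corrected for roots of unity by Malle \cite{Mal10}, predict the distribution of the $2$-class groups of $S_n$-number fields of odd degree $n$. In particular, the average of $|\Cl(K)[2]|$ should be $1+2^{-u}$, as Bhargava \cite{Bha05} proved for $n=3$.

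Bhargava, Hanke and Shankar \cite{BHS20} showed that the average becomes $1+2^{1-u}$ for monogenic cubic fields, counted by their defining polynomials. Siad \cite{Sia20a} obtained the same value as an upper bound in every odd degree, with equality under a tail estimate. Bhargava, Shankar and Swaminathan \cite{BSS25} bounded the second moment for monogenic cubic fields by $3$ when $u=2$ and by $6$ when $u=1$, again with conditional equality. These results leave open the higher moments and the distribution itself. Siad and Venkatesh have announced heuristics for that distribution, and the idea that a spin structure causes the anomaly is due to them. We have not seen their manuscript; our account of it comes from \cite[Section 1.3]{BSS25}.

Heuristics of this kind are usually tested over $\F_q(t)$ with $q\to\infty$. Achter \cite{Ach06} and Lipnowski, Sawin and Tsimerman \cite{LST20} did this for class groups. Liu, Wood and Zureick-Brown \cite{LWZ24}, Liu \cite{Liu22}, and Sawin and Wood \cite{SW26} did it for nonabelian unramified extensions. For results with $q$ fixed, see \cite{EVW16,LL24}. These theorems do not cover the present problem. Monogenic fields form a thin subfamily of the fields of degree $n$, and $2$ divides the order of $S_n$. In this paper we solve the function field problem for $q\to\infty$, together with its nonabelian version.

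\subsection{Notation}

For a finite or profinite group $G$, put $d(G)=\dim_{\F_2}\Hom(G,\F_2)$. Homomorphisms are continuous, and $\Sur$ denotes the set of surjective ones. For $G$ finite, write $H_2(G)=H_2(G,\Z)$. The $N$-torsion of an abelian group $A$ is $A[N]$. For $s\ge0$, set
$$
c_s=\prod_{i=s}^\infty(1+2^{-i})^{-1}.
$$

Let $n\ge3$, $e\ge1$ and $m\ge1$ be integers with $e\mid n$ and $\gcd(e,m)=1$. Put $b=n/e$, and assume that $mb\ge4$ and that $q$ is prime to $2nm$. Give $t$ weight $e$ and $y$ weight $m$. For a monic squarefree $P\in\F_q[z]$ of degree $b$ with $P(0)\ne0$, the polynomial
$$
f_P=t^{mb}P(y^e/t^m)
$$
is homogeneous of weight $nm$. Let $A_P$ be the affine space of polynomials
$$
f=f_P+(\text{terms of weight less than }nm),
$$
and let $U_P\subset A_P$ be the locus where the affine curve $f=0$ is smooth.

Each $f\in U_P(\F_q)$ is monic of degree $n$ in $y$. As we check in Section \ref{Sec3}, it defines a monogenic field $K_f$ with ring of integers $\F_q[t,y]/(f)$ and genus $g$ given by
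$$
2g+b-1=(n-1)(mb-1).
$$
The places above $\infty$ correspond to the irreducible factors of $P$, with the same degrees, and have ramification index $e$. Thus $P$ has $u+1$ irreducible factors. Let $\delta(P)$ be the greatest common divisor of their degrees; it is odd whenever $n$ is odd.

The pair $(e,P)$ plays the role of a signature. For $e=1$, the sets $U_P(\F_q)$ together contain all but a proportion $O_{n,m}(1/q)$ of the polynomials $y^n+a_1y^{n-1}+\dots+a_n$ with $\deg a_i\le im$. This is the height ordering of \cite{Sia20a}.

We write $\bE$ and $\bP$ for expectation and probability over a uniformly random $f\in U_P(\F_q)$, and put $\Pi_f=\Pi_{K_f}$. Given $u\ge0$ and $v\ge1$, the notation
$$
\dlim\bP(\,\cdot\,)=c
$$
has the following meaning. For each $\varepsilon>0$, and each $(n,e,m)$ of sufficiently large genus, the probability is within $\varepsilon$ of $c$ for all sufficiently large $q$ with $2^v\parallel q-1$ and all $P$ with $u+1$ irreducible factors and $\delta(P)$ odd. The degree $n$ may be fixed or may vary.

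\subsection{Main results}

\begin{thm}\label{thm1a}
For every finite group $G$ there is an integer $g_0(G)$ with the following property. If $g\ge g_0(G)$ and $|G|$ is prime to $q\,\delta(P)$, then
$$
\bE(\#\Sur(\Pi_f,G))=\frac{2^{d(G)}\,|H_2(G)[q-1]|}{|G|^u}+O(q^{-1/2}).
$$
The implied constant depends only on $n$, $e$, $m$ and $G$.
\end{thm}

Taking $G$ elementary abelian shows that the $k$-th moment of $|\Cl(K_f)[2]|$ tends to $\prod_{i=1}^k(1+2^{i-u})$. For $k=1,2$, these are the values found over $\mathbb Q$ in \cite{BHS20,Sia20a,BSS25}.

\begin{thm}\label{thm1b}
Let $u\ge0$ and $v\ge1$.
\begin{enumerate}
\item The limits $\dlim\bP(\Cl(K_f)[2^\infty]\cong A)$ exist and form a probability law on finite abelian $2$-groups $A$.
\item For every $r\ge0$,
$$
\dlim\bP(d(\Cl(K_f))=r)=c_u\prod_{i=1}^r\frac{2^{1-u}}{2^i-1}.
$$
\item If $v=1$ and $A$ is a finite abelian $2$-group with $d(A)=r$, then
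$$
\dlim\bP(\Cl(K_f)[2^\infty]\cong A)=\frac{c_u\,2^{r(r+1)/2}}{|A|^u\,|\Aut(A)|}\prod_{i=1}^r(1-2^{-u-i}).
$$
\end{enumerate}
\end{thm}

For example, the class number is odd with probability $0.4194\ldots$ when $u=1$ and $0.6291\ldots$ when $u=2$. Malle's values for all fields are $0.6291\ldots$ and $0.7864\ldots$.

Theorem \ref{thm1b} comes from a formula for towers. Let $\cV$ be a class of finite $2$-groups that contains $\Z/2\Z$ and is closed under subgroups, quotients and finite products. Write $\Pi^{\cV}$ for the maximal pro-$\cV$ quotient of $\Pi$. For a finite $2$-group $G$ and a subspace $W\subset H^2(G,\F_2)$, let $G_W$ be the central extension of $G$ by the dual space $W^\vee$ whose class is the inclusion of $W$. For $G\in\cV$ and $\eta\in\{0,1\}$, define
$$
\nu^{\eta}_{u,v}(G;\cV)=\frac{c_{u+1-\eta}\,2^{\eta d(G)}}{|G|^u\,|\Aut(G)|}
\sum_{W:\,G_W\in\cV}(-1)^w\,2^{\binom w2-(d(G)+u)w}\,|H_2(G_W)[2^v]|,
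$$
where $w=\dim W$. The sum is finite.

\begin{thm}\label{thm1c}
For all $u\ge0$, $v\ge1$ and $G\in\cV$,
$$
\dlim\bP(\Pi_f^{\cV}\cong G)=\nu^1_{u,v}(G;\cV)=\frac{2^{d(G)}}{1+2^{-u}}\,\nu^0_{u,v}(G;\cV).
$$
\end{thm}

When $\cV$ consists of all finite $2$-groups, this is the probability that the $2$-class tower group is $G$. For the class $\mathcal A$ of abelian $2$-groups, $\nu^0_{u,1}(\,\cdot\,;\mathcal A)$ is Malle's distribution. Both values of $\eta$ occur for plane curves.

\begin{thm}\label{thm1d}
Let $C$ be a uniformly random smooth plane curve of degree $n$ over $\F_q$, and let $A$ be a finite abelian $2$-group. Let $q\to\infty$ with $\gcd(q,n)=1$ and $2^v\parallel q-1$, and then let $n\to\infty$ with $n\equiv\eta\pmod2$. Then, in the sense above,
$$
\bP(\Jac(C)(\F_q)[2^\infty]\cong A)\longrightarrow\nu^\eta_{0,v}(A;\mathcal A).
$$
\end{thm}

Our error terms are not uniform in the genus, and we prove nothing for fixed $q$ or for number fields. In even degree, Siad \cite{Sia20b} gives the bound $1+3\cdot2^{-u-1}$ for the first moment in certain families of number fields unramified at $2$. This differs from our value $1+2^{1-u}$, and we do not attempt to reconcile the two settings here.

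\subsection{Organization}

Section \ref{Sec2} classifies the orbits of a framed mapping class group on connected $G$-covers of a surface of large genus. The factor $2^{d(G)}$ arises there. In Section \ref{Sec3} we identify the monodromy of $U_P$, using a theorem of Portilla Cuadrado and Salter. Section \ref{Sec4} proves Theorem \ref{thm1a}. It also computes a family of signed moments, which is needed because the ordinary moments do not determine the law when $u=0$. We invert the moments and prove Theorems \ref{thm1b} and \ref{thm1c} in Section \ref{Sec5}, and prove Theorem \ref{thm1d} in Section \ref{Sec6}.

\section{Stable orbits of the framed mapping class group}\label{Sec2}

In this section, $\Sigma$ is a compact connected oriented surface of genus $g$ with $b\ge1$ boundary components. Its mapping class group $\Mod(\Sigma)$ fixes the boundary pointwise and is generated by the Dehn twists $T_c$. Put
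$$
V=H_1(\Sigma,\F_2)\cong H^1(\Sigma,\partial\Sigma;\F_2),
$$
with intersection pairing $a\cdot a'$. We use the same letter for an integral class and its image in $V$.

\subsection{The quadratic orbit invariant}

Fix a nowhere vanishing vector field on $\Sigma$. A \emph{framing} is a homotopy class, relative to $\partial\Sigma$, of nowhere vanishing fields that agree with it on $\partial\Sigma$. Let $w_\phi(c)$ be the winding number of an oriented simple closed curve $c$ with respect to a framing $\phi$. We use three standard facts; see \cite{Joh80} and \cite[Section 2]{CS20}.

\begin{enumerate}[label=(F\arabic*),leftmargin=3em]
\item Framings form a torsor under $H^1(\Sigma,\partial\Sigma;\Z)\cong H_1(\Sigma,\Z)$. With a suitable sign convention, $T_c\phi=\phi+w_\phi(c)[c]$.
\item The winding numbers of the oriented boundary curves of a subsurface add up to its Euler characteristic.
\item There is a quadratic form $Q_\phi:V\to\F_2$, whose polar form is the intersection pairing, such that $Q_\phi([c])=w_\phi(c)+1$ for every simple closed curve $c$. Moreover, $Q_{\phi+a}(a')=Q_\phi(a')+a\cdot a'$.
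\end{enumerate}

For a finite group $G$, let $X(G)$ be the set of isomorphism classes of connected principal $G$-bundles on $\Sigma$ equipped with a section over $\partial\Sigma$. Each $x\in X(G)$ extends to the closed surface obtained by capping $\Sigma$. The fundamental class of that surface gives an element $h(x)\in H_2(G)$.

Let $\rho_x:V\to H_1(G,\F_2)$ be the surjection induced by holonomy. Pushing $x$ forward along $\chi\in\Hom(G,\F_2)$ gives a class $v_\chi(x)\in H^1(\Sigma,\partial\Sigma;\F_2)=V$. It is linear in $\chi$ and satisfies $a\cdot v_\chi(x)=\chi(\rho_x(a))$. Define
$$
\kappa_{x,\phi}(\chi)=Q_\phi(v_\chi(x)).
$$
This is a quadratic form on $\Hom(G,\F_2)$ with polar form $\langle\chi\cup\chi',h(x)\rangle$. Viewing $\rho_x(a)$ as a linear form in $\chi$, we have
\begin{equation}\label{eq2a}
\kappa_{\gamma x,\gamma\phi}=\kappa_{x,\phi}\quad(\gamma\in\Mod(\Sigma)),\qquad
\kappa_{x,\phi+a}=\kappa_{x,\phi}+\rho_x(a).
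\end{equation}

\begin{lem}\label{lem2a}
For $g$ sufficiently large in terms of $G$, the map $h$ induces a bijection $\Mod(\Sigma)\backslash X(G)\to H_2(G)$. Moreover, every $x\in X(G)$ is trivial over some interior subsurface $\Sigma_1$ of genus two with one boundary component.
\end{lem}

\begin{proof}
For connected $G$-bundles on a closed surface of large genus, the bijection is a theorem of Dunfield and Thurston \cite[Theorem 6.23 and its proof]{DT06}. The group $\Mod(\Sigma)$ surjects onto the mapping class group of the capped surface. Dragging one boundary component around a loop moves the section on that component by the holonomy of the loop, and changes neither the bundle nor the other sections. Since the bundle is connected, all choices of sections are equivalent. This proves the first claim.

Now realize $h(x)$ by a connected bundle in genus $g-2$, and take the connected sum with the trivial bundle in genus two. The result lies in the orbit of $x$, which proves the second claim.
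\end{proof}

\subsection{Moving the framing while fixing the cover}

Fix $x$ and $\Sigma_1$ as in Lemma \ref{lem2a}. Write $V=V_0\oplus V_1$, where $V_1=H_1(\Sigma_1,\F_2)$ and $V_0=V_1^\perp$. Then $\rho_x(V_1)=0$. The stabilizer $\Stab(x)\subset\Mod(\Sigma)$ contains $\Mod(\Sigma_1)$, and it contains $T_c$ whenever $x$ is trivial along $c$.

\begin{lem}\label{lem2b}
Let $\phi$ be any framing.
\begin{enumerate}
\item For each $a\in H_1(\Sigma,\Z)$, some element of $\Stab(x)$ acts trivially on $V$ and sends $\phi$ to $\phi+2a$.
\item Each $a\in V\setminus V_0$ is represented by a simple closed curve $c$. If $\rho_x(a)=0$, then $c$ can be chosen so that $x$ is trivial along it.
\item For each $\gamma\in\Mod(\Sigma)$, we have $Q_\phi(\gamma\phi-\phi)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $S\subset\Sigma_1$ be a one-holed torus and $c$ a simple closed curve disjoint from $S$. Let $c'$ be a band sum of $c$ with $\partial S$. Then $c$ and $c'$ cobound a subsurface of genus one containing $S$. Orient them so that $[c]=[c']$. By (F2), their winding numbers differ by $\pm2$, with a sign independent of the framing. By (F1), the element $\beta=T_cT_{c'}^{-1}$ therefore translates every framing by $\pm2[c]$. It acts trivially on $V$.

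The bundle $x$ is pulled back from the surface $\Sigma/S$. There $c$ and $c'$ become isotopic, so $\beta$ descends to a homeomorphism isotopic to the identity. Hence $\beta\in\Stab(x)$. If $S$ runs over two disjoint one-holed tori in $\Sigma_1$, the available classes $[c]$ generate $H_1(\Sigma,\Z)$. This proves (a).

(b) Let $a_0$ be the $V_0$-component of $a$. Choose simple closed curves $\alpha,\alpha'\subset\Sigma_1$ meeting once. Cut $\Sigma$ along $\alpha$ and cap the two new circles by discs with centres $p$ and $p'$. Call the result $\Sigma'$. Then $\Sigma/\alpha$ is $\Sigma'$ with $p$ and $p'$ identified, and $\alpha'$ becomes an arc from $p$ to $p'$. The bundle $x$ descends to $\Sigma/\alpha$ and remains connected over $\Sigma'$.

Choose a loop $\ell$ in $\Sigma'\setminus\{p'\}$, based at $p$, whose class in $H_1(\Sigma',\F_2)$ is $a_0$. The kernel of $\pi_1(\Sigma')\twoheadrightarrow G$ surjects onto the kernel of $H_1(\Sigma',\F_2)\to H_1(G,\F_2)$. So if $\rho_x(a)=0$, we may take $\ell$ with trivial holonomy.

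Dragging the disc at $p$ around $\ell$ defines a diffeomorphism of $\Sigma$. It takes $\alpha'$ to a simple closed curve $c$ whose image in $\Sigma/\alpha$ is homotopic to $\ell^{-1}\alpha'$. Thus $[c]$ is $a_0+[\alpha']$ or $a_0+[\alpha']+[\alpha]$, and $c$ has trivial holonomy if $\ell$ does. Finally, $\Mod(\Sigma_1)$ fixes $x$, acts trivially on $V_0$, and is transitive on $V_1\setminus\{0\}$. One of its elements carries $c$ to the required curve.

(c) Put $\Delta(\phi,\psi)=Q_\phi(\psi-\phi)$. By (F3),
$$
\Delta(\phi,\psi)+\Delta(\psi,\psi')=\Delta(\phi,\psi').
$$
By (F1) and (F3), $\Delta(\psi,T_c\psi)=w_\psi(c)(w_\psi(c)+1)=0$ for every $\psi$ and $c$. The claim follows because Dehn twists generate $\Mod(\Sigma)$.
\end{proof}

\subsection{Stable orbit classification}

\begin{thm}\label{thm2c}
Let $g$ be as in Lemma \ref{lem2a}, let $\phi$ be a framing, and let $\Gamma\subset\Mod(\Sigma)$ be its stabilizer.
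\begin{enumerate}
\item Two elements $x,x'\in X(G)$ are in the same $\Gamma$-orbit if and only if $h(x)=h(x')$ and $\kappa_{x,\phi}=\kappa_{x',\phi}$.
\item Each element of $H_2(G)$ is the value of $h$ on exactly $2^{d(G)}$ orbits.
\item Every $x\in X(G)$ is fixed by an element of $\Gamma$ that acts on $V$ as a transvection $a'\mapsto a'+(a\cdot a')a$, with $a$ outside the radical of $V$.
\item The form $Q_\phi$ is the only $\Gamma$-invariant quadratic form on $V$ whose polar form is the intersection pairing.
\end{enumerate}
\end{thm}

\begin{proof}
The restriction of $Q_\phi$ to $V_1$ is a nondegenerate quadratic form in four variables. It therefore takes both values on $V_1\setminus\{0\}$, and the vectors of value $1$ span $V_1$.

(a) Necessity follows from \eqref{eq2a}. Conversely, suppose the invariants agree. Choose $\gamma\in\Mod(\Sigma)$ with $\gamma x'=x$, and write $\gamma\phi=\phi+a$. Then
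$$
\kappa_{x,\phi+a}=\kappa_{x',\phi}=\kappa_{x,\phi},
$$
so $\rho_x(a)=0$. Also $Q_\phi(a)=0$ by Lemma \ref{lem2b}(c). It suffices to find $\gamma'\in\Stab(x)$ with $\gamma'\phi=\phi+a$, since then $\gamma'^{-1}\gamma$ lies in $\Gamma$ and sends $x'$ to $x$. By Lemma \ref{lem2b}(a), we only need this equality modulo $2H_1(\Sigma,\Z)$.

Suppose first that $a\notin V_0$. Represent $a$ modulo $2$ by a curve $c$ along which $x$ is trivial. Since $Q_\phi(a)=0$, the number $w_\phi(c)$ is odd, and $\gamma'=T_c$ works.

If $a\in V_0$, choose a nonzero $a_1\in V_1$ with $Q_\phi(a_1)=0$. By the first case, we can move $\phi$ to a framing $\psi\equiv\phi+a_1$. Then $a+a_1\notin V_0$, $\rho_x(a+a_1)=0$ and $Q_\psi(a+a_1)=0$. Applying the first case to $\psi$ completes the proof of (a).

(b) Quadratic forms with the same polar form differ by a linear form, so there are at most $2^{d(G)}$ orbits with a given value of $h$. Choose $x$ with that value, and let $\lambda\in H_1(G,\F_2)$. Pick $a_0\in V_0$ with $\rho_x(a_0)=\lambda$, and a nonzero $a_1\in V_1$ with $Q_\phi(a_1)=Q_\phi(a_0)$. Represent $a_0+a_1$ by a simple closed curve $c$. Then $w_\phi(c)$ is odd, and \eqref{eq2a} gives
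$$
\kappa_{T_c^{-1}x,\phi}=\kappa_{x,T_c\phi}=\kappa_{x,\phi}+\lambda.
$$
Hence all $2^{d(G)}$ forms occur.

(c) Let $a\in V\setminus V_0$ with $Q_\phi(a)=1$, and represent it by a simple closed curve $c$. Now $w_\phi(c)$ is even. By Lemma \ref{lem2b}(a), we can multiply $T_c$ by an element of $\Stab(x)$ acting trivially on $V$ to obtain an element of $\Gamma$. It acts as the transvection in $a$. If we take $a\in V_1$ and $c\subset\Sigma_1$, it also fixes $x$.

(d) The difference of two invariant forms is an invariant linear form. It vanishes on every $a\in V\setminus V_0$ with $Q_\phi(a)=1$, because such an $a$ is outside the radical and its transvection comes from $\Gamma$. These vectors include a spanning set of $V_1$ and project onto $V_0$. So they span $V$.
\end{proof}

\section{Monodromy of the monogenic family}\label{Sec3}

\subsection{The compactified family}

The definitions of $A_P$ and $U_P$ make sense over any ring $R$ in which $2nm$, $P(0)$ and the discriminant of $P$ are units. Homogenize $f$ with a variable $w$ of weight one. This gives a curve $C_f$ in the weighted projective plane with weights $(e,m,1)$. Let $D_f\subset C_f$ be the locus $w=0$. Since $P$ is monic and $P(0)$ is a unit, $ty\ne0$ on $D_f$.

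Choose integers $i,j$ with $ie+jm=1$. The chart $ty\ne0$ is $\Spec R[z^{\pm1},\xi]$, where $z=y^e/t^m$ and $\xi=w/(t^iy^j)$. In this chart, $C_f$ has an equation
$$
P(z)+\xi F(z,\xi)=0,\qquad F\in R[z^{\pm1},\xi],
$$
and the affine coordinate $t$ is $\xi^{-e}z^{-j}$. So $C_f$ is smooth along $D_f\cong\Spec R[z]/(P)$, and $t$ has a pole of order $e$ there. It follows that $U_P$ is open in $A_P$, and that the curves $C_f$ form a smooth proper family over it.

Suppose that $|G|$ is invertible in $R$. At a geometric point $f$ of $U_P$, consider
\begin{align*}
X_f(G)&=\{\text{connected $G$-torsors on $C_f$ with a section over $D_f$}\}/\cong,\\
V_f&=H^1_c(C_f\setminus D_f,\F_2).
\end{align*}
The group $V_f$ classifies all $\F_2$-torsors on $C_f$ with a section over $D_f$. By \cite[Exposés X and XIII]{SGA1}, these sets are the fibres of finite étale covers of $U_P$. The cup product, the maps $v_\chi$, and the pullback of classes in $H^2(G,\Z/|G|\Z)$ are all defined in families.

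\subsection{Specialization to positive characteristic}

\begin{lem}\label{lem3a}
Over $k=\overline{\F}_q$, the origin is the only critical point of $f_P$. A general $f\in A_P(k)$ has nondegenerate critical points with distinct critical values.
\end{lem}

\begin{proof}
The relation $nm f_P=et\,\partial_tf_P+my\,\partial_yf_P$ puts every critical point on the curve $f_P=0$. Away from the origin this curve lies in $ty\ne0$, where it is smooth because $P$ is squarefree.

The monomials $1,t,t^2,t^3,y,ty,y^2$ all have weight less than $nm$. They realize every $2$-jet at any point. So having a degenerate critical point at a given point has codimension $3$ in $A_P$, and the point moves in dimension $2$.

At two points with different $t$-coordinates, these monomials realize every pair of $1$-jets. So having both points critical with equal values has codimension $5$, and such pairs move in dimension $4$. At two distinct points with the same $t$-coordinate, the monomials $t,ty,y,y^2$ realize every pair of differentials. This gives codimension at least $4$, and such pairs move in dimension $3$. A general $f$ avoids all three loci.
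\end{proof}

\begin{prop}\label{prop3b}
The curves $C_f$ are geometrically connected of genus $g$. Suppose that $g\ge5$ and that $q$ is prime to $2nm|G|$. Then there are a framed surface $(\Sigma,\phi)$ of genus $g$ with $b$ boundary components and identifications
$$
X_f(G)\cong X(G),\qquad V_f\cong V
$$
at a geometric base point, compatible with the operations above, under which the monodromy group of $U_{P,\overline{\F}_q}$ is the image of $\Gamma=\Stab(\phi)$.
\end{prop}

\begin{proof}
We first work over $\C$. The singularity of $f_P$ has $b$ branches and Milnor number $(n-1)(mb-1)$. So its Milnor fibre $\Sigma$ is connected of genus $g$. If $n\ge4$, the multiplicity is at least $4$. If $n=3$, the tangent cone is $y^3=0$. In either case, the singularity is not of type $A$ or $D$. For such singularities with $g\ge5$, Portilla Cuadrado and Salter \cite[Theorem A]{PS21} proved that the geometric monodromy group is the full stabilizer $\Gamma$ of the framing $\phi$ defined by the Hamiltonian vector field.

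The substitution $f\mapsto\lambda^{nm}f(\lambda^{-e}t,\lambda^{-m}y)$ preserves the pair $(C_f,D_f)$ up to isomorphism. As $\lambda\to0$, it moves any compact subset of $U_P(\C)$ into any given neighbourhood of $f_P$. For $f\in U_P(\C)$ near $f_P$, the curve $C_f$ meets a Milnor ball in a copy of $\Sigma$. The rest of $C_f$ consists of $b$ discs, each containing one point of $D_f$, because this holds for $f_P$ and the family is smooth outside the ball. Hence the monodromy of $U_P(\C)$ is contained in the image of $\Gamma$.

If $f$ has nondegenerate critical points with distinct values, then its rescalings are morsifications of $f_P$. The pencil $f-c$ therefore already has the whole image of $\Gamma$ as its monodromy group; see \cite[Section 2.2]{PS21}.

Now let $R$ be the ring of Witt vectors of $k=\overline{\F}_q$, and identify an algebraic closure of its fraction field with $\C$. Choose $f$ as in Lemma \ref{lem3a}, and lift $P$ and $f$ to $R$. By that lemma and Nakayama's lemma, the graded ring $R[t,y]/(\partial_tf_P,\partial_yf_P)$ vanishes in large weight. So $R[t,y]/(\partial_tf,\partial_yf)$ is finite over $R$. It is also étale, since the Hessian is a unit in it. Thus the critical values of $f$ are elements of $R$ with distinct reductions.

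Let $L$ be the complement of these sections in $\mathbb A^1_R$. It maps to $U=U_{P,R}$ by $c\mapsto f-c$. Since $U$ is connected and the family is smooth and proper, the first assertion follows from the complex case.

Take a section of $L$ as base point, and write $M(\,\cdot\,)$ for monodromy groups on the two finite fibres. We claim that
$$
M(U_k)\subset M(U)=M(U_\C)=M(L_\C)=M(L)=M(L_k)\subset M(U_k).
$$
A connected finite étale cover of $U$ or $L$ is irreducible and has an $R$-point, so its generic fibre is geometrically connected. This gives the first and third equalities. The second was proved above. For the last, note that a connected finite étale cover of $L$ is tame along the boundary sections, whose generic points have characteristic zero. By Abhyankar's lemma \cite[Exposé XIII]{SGA1}, the normalization of $\mathbb P^1_R$ in this cover is smooth and proper over $R$. Its special fibre is then irreducible, so the cover stays connected over $L_k$. All the groups in the display are therefore equal.
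\end{proof}

\section{Frobenius and the two families of moments}\label{Sec4}

Choose $g_0(G)\ge5$ so that Theorem \ref{thm2c} applies, and assume that $g\ge g_0(G)$ and $\gcd(q,|G|)=1$. From now on, $\Gamma$ denotes the finite monodromy group of Proposition \ref{prop3b}. It is normal in the arithmetic monodromy group, and all the elements $\Frob_f$ with $f\in U_P(\F_q)$ lie in one coset $\sigma\Gamma$.

For a class function $\psi$, the Chebotarev theorem \cite[Section 9.7]{KS99} gives
\begin{equation}\label{eq4a}
\bE(\psi(\Frob_f))=\frac1{|\Gamma|}\sum_{\gamma\in\sigma\Gamma}\psi(\gamma)+O(\|\psi\|_\infty\,q^{-1/2}).
\end{equation}
The implied constant is controlled by the degree and the compactly supported Betti numbers of a finite étale cover trivializing $X(G)$ and $V$. One such cover exists for the universal $P$ over $\Z[1/(2nm|G|)]$. By constructibility, the constant depends only on $n$, $e$, $m$ and $G$.

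\subsection{Frobenius-stable orbits}

We use Burnside's lemma for a coset. For its character-weighted form on a group, see \cite[Lemma 4.1]{LY26}.

\begin{lem}\label{lem4a}
Let $\langle\sigma,\Gamma\rangle$ act on a finite set $Y$. The average of $\#\Fix_Y(\gamma)$ over $\gamma\in\sigma\Gamma$ is the number of $\sigma$-stable $\Gamma$-orbits. If a character $\epsilon:\langle\sigma,\Gamma\rangle\to\{\pm1\}$ is nontrivial on every stabilizer $\Gamma_y$, then the average of $\epsilon(\gamma)\#\Fix_Y(\gamma)$ is zero.
\end{lem}

\begin{proof}
The set of $\gamma\in\sigma\Gamma$ fixing $y$ is a coset of $\Gamma_y$ if the orbit of $y$ is $\sigma$-stable, and is empty otherwise. Sum over $y$.
\end{proof}

\begin{lem}\label{lem4b}
The element $\sigma$ preserves $Q_\phi$. For every $x\in X(G)$,
$$
\kappa_{\sigma x,\phi}=\kappa_{x,\phi},\qquad h(\sigma x)=q^{\pm1}h(x),
$$
where the sign depends only on the convention for Frobenius.
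\end{lem}

\begin{proof}
Since $q$ is odd, $\sigma$ preserves the pairing on $V$. It normalizes $\Gamma$, so it preserves $Q_\phi$ by Theorem \ref{thm2c}(d). The first formula now follows from $v_\chi(\sigma x)=\sigma v_\chi(x)$.

Put $N=|G|$. For $\theta\in H^2(G,\Z/N\Z)$, the number $\langle\theta,h(x)\rangle$ corresponds to the pullback
$$
x^*\theta\in H^2(C_f,\Z/N\Z)\cong(\Z/N\Z)(-1).
$$
The element $\sigma$ acts on this group by $q^{\pm1}$. These numbers determine $h(x)$, because $N$ kills $H_2(G)$ and $H^2(G,\Z/N\Z)$ surjects onto $\Hom(H_2(G),\Z/N\Z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1a}]
A torsor with a section over $D_f$ has no nontrivial automorphisms. So the fixed points of $\Frob_f$ on $X(G)$ are the geometrically connected $G$-torsors over $\F_q$ with a section over $D_f$.

A torsor admits such a section exactly when it comes from a homomorphism $\Pi_f\to G$, and it then admits $|G|^{u+1}$ sections. If the homomorphism is surjective, the torsor is geometrically connected, since the degree of its field of constants divides both $\delta(P)$ and $|G|$. Dividing by the free action of $G$ on pairs consisting of a homomorphism and a section, we get
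\begin{equation}\label{eq4b}
\#\Fix_{X(G)}(\Frob_f)=|G|^u\,\#\Sur(\Pi_f,G).
\end{equation}
By Theorem \ref{thm2c}(a),(b) and Lemma \ref{lem4b}, exactly $2^{d(G)}|H_2(G)[q-1]|$ orbits are $\sigma$-stable. Now apply Lemma \ref{lem4a} and \eqref{eq4a}.
\end{proof}

\subsection{Dickson parity and the signed moments}

On the orthogonal group of a quadratic space over $\F_2$ with nondegenerate polar form, the function
\begin{equation}\label{eq4c}
\epsilon(\gamma)=(-1)^{\dim\ker(\gamma-1)}
\end{equation}
is a character, given by the Dickson invariant \cite[Chapter 11]{Tay92}. It equals $-1$ on transvections.

\begin{prop}\label{prop4c}
If $u=0$, $\delta(P)$ is odd and $G$ is a $2$-group, then
$$
\bE\bigl((-1)^{d(\Pi_f)}\#\Sur(\Pi_f,G)\bigr)=O(q^{-1/2}).
$$
\end{prop}

\begin{proof}
The count leading to \eqref{eq4b}, applied to all $\F_2$-torsors, shows that the fixed space of $\Frob_f$ on $V$ has dimension $d(\Pi_f)$. The radical $V^\perp$ is described by the exact sequence
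\begin{equation}\label{eq4d}
0\to\F_2^b/\F_2\to V\to H^1(C_f,\F_2)\to0,
\end{equation}
where $\F_2^b=H^0(D_f,\F_2)$ and cohomology is taken over $\overline{\F}_q$.

Here $P$ is irreducible of odd degree $b$. So every $\gamma\in\sigma\Gamma$ permutes the points of $D_f$ in a $b$-cycle, and $\gamma-1$ is invertible on $V^\perp$. The restriction of $Q_\phi$ to $V^\perp$ is linear and $\sigma$-invariant, hence zero. Thus $Q_\phi$ descends to $V/V^\perp$, and $\gamma$ has fixed spaces of the same dimension on $V$ and on $V/V^\perp$.

It follows that $(-1)^{d(\Pi_f)}=\epsilon(\Frob_f)$, with $\epsilon$ computed on $V/V^\perp$. By Theorem \ref{thm2c}(c), $\epsilon$ is nontrivial on every $\Gamma_x$. Apply Lemma \ref{lem4a}, \eqref{eq4a} and \eqref{eq4b}.
\end{proof}

\section{Moment inversion and the limiting laws}\label{Sec5}

We reduce the inversion to a moment problem in one variable, followed by a finite Möbius inversion of the kind used by Sawin and Wood \cite{SW22}. In the borderline case, the signed moments let us work with powers of $4$ instead of powers of $2$. Lee and Yu \cite[Sections 9 and 10]{LY26} use this device with the spinor norm as the sign character. Parity plays a similar role in \cite{FLR23,SW24}.

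\subsection{A moment problem in one variable}

Write $[j]_k=\prod_{i=0}^{k-1}(2^j-2^i)$. This is a monic polynomial of degree $k$ in $2^j$.

\begin{lem}\label{lem5a}
Let $s\ge0$ be an integer, and let $a_{N,j}\ge0$ for $N,j\ge0$. Suppose that, for every $k\ge0$,
$$
\lim_{N\to\infty}\sum_ja_{N,j}[j]_k=2^{\binom k2+(1-s)k}.
$$
If $s=0$, suppose also that $\sum_j(-1)^ja_{N,j}[j]_k\to0$ for every $k$. Then $a_{N,0}\to c_s$.
\end{lem}

\begin{proof}
Euler's identity $\sum_jz^j/\prod_{i=1}^j(2^i-1)=\prod_{i\ge1}(1+2^{-i}z)$ gives, after shifting the index,
$$
\sum_j\frac{z^j[j]_k}{\prod_{i=1}^j(2^i-1)}=2^{\binom k2}z^k\prod_{i\ge1}(1+2^{-i}z).
$$
Taking $z=\pm2^{1-s}$, we see that the numbers
$$
\omega_j=c_s\prod_{i=1}^j\frac{2^{1-s}}{2^i-1}
$$
have exactly the limiting moments in the hypotheses, including the signed ones when $s=0$.

Let $\theta=1$ if $s\ge1$ and $\theta=2$ if $s=0$, and put $B=2^\theta$. For every polynomial $F$, we then have
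$$
\sum_la_{N,\theta l}F(B^l)\longrightarrow\sum_l\omega_{\theta l}F(B^l).
$$
Apply this to
$$
F_K(y)=\prod_{i=1}^K\frac{1-B^{-i}y}{1-B^{-i}}.
$$
The value $F_K(B^l)$ is $1$ for $l=0$, is $0$ for $1\le l\le K$, and has sign $(-1)^K$ for $l>K$. So $\sum_l\omega_{\theta l}F_K(B^l)$ is an upper bound for $\limsup a_{N,0}$ when $K$ is even, and a lower bound for $\liminf a_{N,0}$ when $K$ is odd.

It remains to let $K\to\infty$. We have $|F_K(B^l)|\le4B^{\binom l2}$ and $\omega_j\le4\cdot2^{-sj-\binom j2}$. The $l$-th term is therefore at most $16\cdot2^{-sl}$ in absolute value if $s\ge1$, and at most $16\cdot2^{-l^2}$ if $s=0$. Hence both bounds tend to $\omega_0=c_s$.
\end{proof}

\subsection{Explicit point masses}

\begin{prop}\label{prop5b}
Fix $u\ge0$, $v\ge1$ and $\eta\in\{0,1\}$, and put $s=u+1-\eta$. Let $Y_N$ be random finitely generated pro-$2$ groups such that, for every finite $2$-group $H$,
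$$
\bE(\#\Sur(Y_N,H))\longrightarrow M(H):=\frac{2^{\eta d(H)}|H_2(H)[2^v]|}{|H|^u}.
$$
If $s=0$, suppose also that $\bE((-1)^{d(Y_N)}\#\Sur(Y_N,H))\to0$ for every $H$. Then $\bP(Y_N^\cV\cong G)\to\nu^\eta_{u,v}(G;\cV)$ for every $G\in\cV$.
\end{prop}

\begin{proof}
Fix $H$ and put $d=d(H)$. For a finitely generated pro-$2$ group $Y$ with $d(Y)=d+j$, Burnside's basis theorem gives
$$
\#\Sur(Y,H\times\F_2^k)=2^{dk}\,[j]_k\,\#\Sur(Y,H).
$$
By the Künneth formula,
$$
H_2(H\times\F_2^k)\cong H_2(H)\oplus\F_2^{dk}\oplus\F_2^{\binom k2},
$$
so $M(H\times\F_2^k)=2^{dk+\binom k2+(1-s)k}M(H)$. Lemma \ref{lem5a} therefore applies to
$$
a_{N,j}=M(H)^{-1}\,\bE\bigl(\mathbf 1_{d(Y_N)=d+j}\,\#\Sur(Y_N,H)\bigr),
$$
and it yields
\begin{equation}\label{eq5a}
\bE\bigl(\mathbf 1_{d(Y_N)=d(H)}\,\#\Sur(Y_N,H)\bigr)\longrightarrow c_sM(H).
\end{equation}

Now let $d=d(G)$. Note that $d(Y^\cV)=d(Y)$, and suppose that this number is $d$. For a surjection $\pi:Y^\cV\to G$, the five-term exact sequence gives
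$$
\Hom(\ker\pi,\F_2)^G\cong W_\pi:=\ker\bigl(H^2(G,\F_2)\to H^2(Y^\cV,\F_2)\bigr).
$$
Hence $\pi$ is an isomorphism if and only if $W_\pi=0$. The Möbius function of the lattice of subspaces gives
$$
\mathbf 1_{W_\pi=0}=\sum_{W\subset W_\pi}(-1)^w2^{\binom w2},\qquad w=\dim W.
$$

The five-term sequence also shows that $d(G_W)=d$. We have $W\subset W_\pi$ exactly when $\pi$ lifts to $G_W$. There are then $2^{dw}$ lifts. All of them are surjective by Burnside's basis theorem, so $G_W\in\cV$. Conversely, if $G_W\in\cV$, every surjection $Y\to G_W$ factors through $Y^\cV$ and lifts a unique $\pi$. Summing over $\pi$, we obtain for every $Y$ that
$$
|\Aut(G)|\,\mathbf 1_{Y^\cV\cong G}=\mathbf 1_{d(Y)=d}\sum_{W:\,G_W\in\cV}(-1)^w2^{\binom w2-dw}\,\#\Sur(Y,G_W).
$$
Take expectations and apply \eqref{eq5a} to each $G_W$, using $|G_W|=2^w|G|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1c}]
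Suppose the first equality fails. Then there are $\varepsilon>0$ and triples $(n,e,m)$ of genera $g_N\to\infty$, each admitting arbitrarily large $q$ and some $P$ for which the error exceeds $\varepsilon$. For the $N$-th triple, choose such a $q$ so large that the errors in Theorem \ref{thm1a}, and in Proposition \ref{prop4c} if $u=0$, are less than $1/N$ for all $2$-groups $H$ with $|H|\le N$ and $g_0(H)\le g_N$.

The corresponding $2$-class tower groups $Y_N$ satisfy the hypotheses of Proposition \ref{prop5b} with $\eta=1$. This is a contradiction. The second equality follows from $c_{u+1}=(1+2^{-u})c_u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1b}]
(a) The limits exist by Theorem \ref{thm1c} with $\cV=\mathcal A$. To see that no mass escapes, take tower groups $Y_N$ whose moments converge as in the preceding proof. The expectations $\bE(2^{d(Y_N)})$ are bounded. If $Y_N^{\mathrm{ab}}$ has exponent at least $2^k$, then it has at least $2^{k-1}$ surjections onto $\Z/2^k\Z$. Since $M(\Z/2^k\Z)\le2$, the upper limit of the probability of this event is at most $2^{2-k}$. So the laws of $Y_N^{\mathrm{ab}}$ are tight.

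(b) Let $\cV$ be the class of elementary abelian $2$-groups and $G=\F_2^r$. Only $W=0$ contributes. Now use $|H_2(G)|=2^{\binom r2}$ and $|\Aut(G)|=2^{\binom r2}\prod_{i=1}^r(2^i-1)$.

(c) The group $A_W$ is abelian exactly when $W$ lies in the $r$-dimensional space $\mathrm{Ext}^1(A,\F_2)$. In that case $|H_2(A_W)[2]|=2^{\binom r2}$. The Gaussian binomial theorem gives
$$
\sum_{W\subset\F_2^r}(-1)^w2^{\binom w2-(r+u)w}=\prod_{i=1}^r(1-2^{-u-i}),
$$
and the formula follows from Theorem \ref{thm1c}.
\end{proof}

\section{Jacobians of plane curves}\label{Sec6}

Beauville \cite{Bea86} showed that the monodromy group of plane curves on homology depends on the parity of the degree. Here that dependence appears through the values of $Q_\phi$ on the boundary curves.

\begin{proof}[Proof of Theorem \ref{thm1d}]
Take $e=m=1$. All but a proportion $O_n(1/q)$ of the smooth plane curves of degree $n$ equal $C_f$ for a unique $P$ and $f\in U_P(\F_q)$. So it suffices to prove the limit on $U_P(\F_q)$, uniformly in $P$. We impose no condition on the factorization of $P$.

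Let $H$ be a finite abelian $2$-group. The group $J_f=\Jac(C_f)(\F_q)[2^\infty]$ is the group of Frobenius coinvariants of the $2$-adic Tate module. So $\Sur(J_f,H)$ is the set of Frobenius-fixed connected $H$-torsors on the geometric curve. The set of all such connected torsors is
$$
\overline X(H)=X(H)/H^n,
$$
where $H^n$ translates the sections at the $n$ points at infinity. This action commutes with $\Gamma$.

Let $\partial_1,\dots,\partial_n$ be the boundary curves of $\Sigma$; their classes span $V^\perp$. Translation by $(\tau_i)\in H^n$ preserves $h(x)$ and adds $\sum_i\chi(\tau_i)[\partial_i]$ to $v_\chi(x)$. The Hamiltonian vector field is dual to $dt/\partial_yf$, which vanishes to order $n-3$ at each point at infinity. Hence $w_\phi(\partial_i)=\pm(n-2)$, and the translation adds
$$
(n-1)\sum_i\chi(\tau_i)
$$
to $\kappa_{x,\phi}(\chi)$.

The $\Gamma$-orbits on $\overline X(H)$ are therefore classified by $(h,\kappa)$ when $n$ is odd, and by $h$ alone when $n$ is even. Lemmas \ref{lem4a} and \ref{lem4b}, together with \eqref{eq4a}, give
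$$
\bE(\#\Sur(J_f,H))=2^{\eta d(H)}|H_2(H)[2^v]|+O(q^{-1/2})
$$
for all sufficiently large $n\equiv\eta\pmod2$.

When $n$ is odd, $Q_\phi$ vanishes on $V^\perp$. By \eqref{eq4d}, it descends to $H^1(C_f,\F_2)$, where the fixed space of $\Frob_f$ has dimension $d(J_f)$. By Theorem \ref{thm2c}(c), the character \eqref{eq4c} is nontrivial on the stabilizer in $\Gamma$ of each point of $\overline X(H)$. So
$$
\bE\bigl((-1)^{d(J_f)}\#\Sur(J_f,H)\bigr)=O(q^{-1/2}).
$$
For $\cV=\mathcal A$, the proof of Proposition \ref{prop5b} uses only the moments at abelian groups $H$. We apply it with $u=0$ and conclude as in the proof of Theorem \ref{thm1c}.
\end{proof}

\begin{thebibliography}{LWZ24}

\bibitem[Ach06]{Ach06} J. D. Achter, \emph{The distribution of class groups of function fields}, J. Pure Appl. Algebra 204 (2006), 316--333.

\bibitem[Bea86]{Bea86} A. Beauville, \emph{Le groupe de monodromie des familles universelles d'hypersurfaces et d'intersections complètes}, Lecture Notes in Math. 1194, Springer, 1986, 8--18.

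\bibitem[Bha05]{Bha05} M. Bhargava, \emph{The density of discriminants of quartic rings and fields}, Ann. of Math. 162 (2005), 1031--1063.

\bibitem[BHS20]{BHS20} M. Bhargava, J. Hanke and A. Shankar, \emph{The mean number of $2$-torsion elements in the class groups of $n$-monogenized cubic fields}, arXiv:2010.15744.

\bibitem[BSS25]{BSS25} M. Bhargava, A. Shankar and A. Swaminathan, \emph{The second moment of the size of the $2$-class group of monogenized cubic fields}, arXiv:2506.05539.

\bibitem[CS20]{CS20} A. Calderon and N. Salter, \emph{Framed mapping class groups and the monodromy of strata of Abelian differentials}, arXiv:2002.02472.

\bibitem[CL84]{CL84} H. Cohen and H. W. Lenstra, Jr., \emph{Heuristics on class groups of number fields}, Lecture Notes in Math. 1068, Springer, 1984, 33--62.

\bibitem[CM90]{CM90} H. Cohen and J. Martinet, \emph{Étude heuristique des groupes de classes des corps de nombres}, J. Reine Angew. Math. 404 (1990), 39--76.

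\bibitem[DT06]{DT06} N. M. Dunfield and W. P. Thurston, \emph{Finite covers of random $3$-manifolds}, Invent. Math. 166 (2006), 457--521.

\bibitem[EVW16]{EVW16} J. S. Ellenberg, A. Venkatesh and C. Westerland, \emph{Homological stability for Hurwitz spaces and the Cohen--Lenstra conjecture over function fields}, Ann. of Math. 183 (2016), 729--786.

\bibitem[FLR23]{FLR23} T. Feng, A. Landesman and E. M. Rains, \emph{The geometric distribution of Selmer groups of elliptic curves over function fields}, Math. Ann. 387 (2023).

\bibitem[Joh80]{Joh80} D. Johnson, \emph{Spin structures and quadratic forms on surfaces}, J. London Math. Soc. 22 (1980), 365--373.

\bibitem[KS99]{KS99} N. M. Katz and P. Sarnak, \emph{Random matrices, Frobenius eigenvalues, and monodromy}, Amer. Math. Soc., 1999.

\bibitem[LL24]{LL24} A. Landesman and I. Levy, \emph{The Cohen--Lenstra moments over function fields via the stable homology of non-splitting Hurwitz spaces}, arXiv:2410.22210.

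\bibitem[LY26]{LY26} J. Lee and M. Yu, \emph{Cokernels of random $p$-adic orthogonal matrices and their linearizations}, arXiv:2609.26404.

\bibitem[LST20]{LST20} M. Lipnowski, W. Sawin and J. Tsimerman, \emph{Cohen--Lenstra heuristics and bilinear pairings in the presence of roots of unity}, arXiv:2007.12533.

\bibitem[Liu22]{Liu22} Y. Liu, \emph{Non-abelian Cohen--Lenstra heuristics in the presence of roots of unity}, arXiv:2202.09471.

\bibitem[LWZ24]{LWZ24} Y. Liu, M. M. Wood and D. Zureick-Brown, \emph{A predicted distribution for Galois groups of maximal unramified extensions}, Invent. Math. 237 (2024).

\bibitem[Mal10]{Mal10} G. Malle, \emph{On the distribution of class groups of number fields}, Experiment. Math. 19 (2010), 465--474.

\bibitem[PS21]{PS21} P. Portilla Cuadrado and N. Salter, \emph{Vanishing cycles, plane curve singularities, and framed mapping class groups}, Geom. Topol. 25 (2021); arXiv:2004.01208.

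\bibitem[SW22]{SW22} W. Sawin and M. M. Wood, \emph{The moment problem for random objects in a category}, arXiv:2210.06279.

\bibitem[SW24]{SW24} W. Sawin and M. M. Wood, \emph{Finite quotients of $3$-manifold groups}, Invent. Math. 237 (2024).

\bibitem[SW26]{SW26} W. Sawin and M. M. Wood, \emph{Distributions of unramified extensions of global fields}, arXiv:2602.21032.

\bibitem[SGA1]{SGA1} A. Grothendieck, \emph{Revêtements étales et groupe fondamental}, Lecture Notes in Math. 224, Springer, 1971.

\bibitem[Sia20a]{Sia20a} A. Siad, \emph{Monogenicity and $2$-torsion in the class group of number fields of odd degree}, arXiv:2011.08834.

\bibitem[Sia20b]{Sia20b} A. Siad, \emph{Monogenic fields with odd class number Part II: even degree}, arXiv:2011.08842.

\bibitem[Tay92]{Tay92} D. E. Taylor, \emph{The geometry of the classical groups}, Heldermann, 1992.

\end{thebibliography}

\end{document}
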